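\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Diff}{\operatorname{Diff}}

\title{Periodic groups of conservative diffeomorphisms have small entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group of finite exponent acting faithfully by
$C^{1+\theta}$ diffeomorphisms on a closed manifold of any dimension.
We prove that if $G$ preserves a probability measure, then every symmetric finitely
supported random walk on $G$ has entropy $o(\sqrt n)$.
The only groups known to have this property are virtually nilpotent.
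This reduces the Burnside problem for conservative diffeomorphisms of bounded order
to the entropy gap problem for abstract groups, which we do not settle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Historical background}

A finitely generated group satisfying a law $g^q=1$ need not be finite.
This was shown by Novikov and Adian \cite{NA} for large odd $q$, and by Ivanov \cite{Iv}
and Lysenok \cite{Ly} for large even $q$.
The geometric methods of Delzant--Gromov \cite{DG} and Coulon \cite{Co} now produce such
groups in abundance.
None of them is linear: by Schur's theorem, a finitely generated periodic subgroup of
$\mathrm{GL}_d(\R)$ is finite.

It is an open question whether Schur's theorem holds with $\mathrm{GL}_d(\R)$ replaced by
the diffeomorphism group of a closed manifold, even for groups of finite exponent that
preserve a volume form. See Fisher's survey \cite{Fi}.
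The known positive answers restrict either the manifold or the exponent.
Guelman and Liousse \cite{GL} treat surfaces of genus at least two, and Rebelo and Silva
\cite{RS} treat certain symplectic $4$-manifolds.
Hurtado, Kocsard and Rodr\'\i guez Hertz \cite{HKR} treat area preserving groups of finite
exponent on the $2$-sphere, and also obtain results for hyperbolic manifolds.
Chen \cite{Ch} treats $2$-groups of finite exponent.

\medskip
\noindent\textbf{Main results.}
We give an obstruction that holds for every closed manifold and every exponent.
Throughout, $M$ is a closed connected smooth manifold and $\theta\in(0,1]$.
If $\mu$ is a finitely supported probability measure on a group $G$, the \emph{entropy} of
the associated random walk at time $n$ is
\[
	H_\mu(n)=-\sum_{g\in G}\mu^{*n}(g)\log\mu^{*n}(g).
\]

\begin{theo}\label{th:main}
Let $G$ be a finitely generated subgroup of $\Diff^{1+\theta}(M)$ of finite exponent.
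The following are equivalent.
\begin{enumerate}
	\item $G$ preserves a Borel probability measure on $M$.
	\item $G$ is amenable.
	\item $H_\mu(n)=o(\sqrt n)$ for every symmetric finitely supported probability
	measure $\mu$ on $G$.
\end{enumerate}
\end{theo}

The main point is the rate in (3).
Infinite virtually nilpotent groups have logarithmic entropy.
The lamplighter group over $\mathbf Z$ has entropy of order $\sqrt n$, and every
sufficiently regular function between $\sqrt n$ and $n$ occurs for some group \cite{AV,BZ}.
To our knowledge, no finitely generated group is known to satisfy (3) without being
virtually nilpotent.
We call the assertion that there is no such group the \emph{entropy gap}.
Since a finitely generated periodic virtually nilpotent group is finite, we get the
following statement.

\begin{coro}\label{co:gap}
If the entropy gap holds among groups of exponent $q$, then every finitely generated group
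of exponent $q$ of volume preserving $C^{1+\theta}$ diffeomorphisms of $M$ is finite.
\end{coro}

We stress that Corollary~\ref{co:gap} is conditional: this article does not prove that $G$
is finite.
It shows that a conservative counterexample, in any dimension, would also break the entropy
gap.

The entropy estimate extends to periodic groups whose orders are not bounded.

\begin{theo}\label{th:periodic}
Let $G$ be an amenable periodic subgroup of $\Diff^{1+\theta}(M)$.
Let $\mu$ be a symmetric probability measure on $G$ with finite support $S$, and let $p(n)$
be the largest order of a product of at most $n$ elements of $S$.
There is a constant $C$ such that
\[
	H_\mu(n)\le C\log p(2n)+o(\sqrt n).
\]
\end{theo}

\subsection*{A probabilistic approach}

\noindent\textbf{Encoding by jets.}
By Newman's theorem \cite{Ne}, a non-trivial periodic map of given order cannot be too close
to the identity.
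A quantitative form of this fact shows that an element $g\in G$ is determined by an
approximation of its $1$-jet at \emph{any one} point $x$.
The number of digits needed is controlled by the logarithm of the distortion at $x$ along a
word representing $g$.
A pigeonhole argument of this kind is used in dimension two in \cite{HKR}.

\medskip
\noindent\textbf{Vanishing of Lyapunov exponents.}
Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW} proved that random walks on groups of finite
exponent have zero drift in CAT(0) spaces.
We apply this principle to the space of Riemannian metrics on $M$.
It gives $H_\mu(n)=o(n)$, and hence amenability.
As in Zimmer's work on amenable cocycles \cite{Zi}, the derivative can then be put in
triangular form over a measure preserving action.
The distortion is governed by the logarithms of the diagonal entries, which form an additive
cocycle.

\medskip
\noindent\textbf{Choosing the point after the path.}
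At a fixed point this cocycle may fluctuate like a Brownian motion, which only yields
$H_\mu(n)=O(\sqrt n)$.
Our main observation is that the point may be chosen after the trajectory is known.
For a periodic group the harmonic part of the cocycle is weakly mixing, a property exploited
in \cite{Sh,Oz}.
Therefore a single trajectory drives asymptotically \emph{independent} Brownian motions at
$J$ independent points.
When $J$ is large, one of them stays in a very small ball, and naming it costs only
$\log J$.

\subsection*{Outline of the paper}

Section~\ref{sec:count} bounds entropy in terms of distortion.
Section~\ref{sec:amenable} derives amenability from an invariant measure.
Section~\ref{sec:cocycle} is about additive cocycles of periodic groups and involves no
manifold.
The theorems are proved in Section~\ref{sec:proof}.

\section{Counting periodic diffeomorphisms}\label{sec:count}

\subsection{General setting}

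Let $d$ be the dimension of $M$.
We embed $M$ smoothly in some $\R^N$ and give it the induced Riemannian metric.
We write $\rho$ for the Riemannian distance and $B(x,r)$ for its closed balls.
Fix $\kappa\ge1$ such that $\rho(x,y)\le\kappa|x-y|$ for all $x,y\in M$.

Let $P_x$ be the orthogonal projection of $\R^N$ onto $T_xM$.
For a diffeomorphism $f$ we set
\[
	A_f(x)=Df(x)\circ P_x\in\operatorname{End}(\R^N),
	\qquad
	\Delta(f,x)=\max\left\{\|Df(x)\|,\|Df(x)^{-1}\|\right\}\ge1 .
\]
The chain rule gives $A_{fg}(x)=A_f(gx)A_g(x)$, as well as
\[
	\Delta(fg,x)\le\Delta(f,gx)\Delta(g,x)
	\quad\text{and}\quad
	\Delta(f^{-1},fx)=\Delta(f,x).
\]

In this section $G$ is a periodic subgroup of $\Diff^{1+\theta}(M)$ generated by a finite
symmetric set $S$, and $p(n)$ is as in Theorem~\ref{th:periodic}.
Fix $K\ge1$ such that, for all $s\in S$ and $x,y\in M$,
\[
	\|A_s(x)-A_s(y)\|\le K\rho(x,y)^\theta
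	\quad\text{and}\quad
	\|P_x-P_y\|\le K\rho(x,y).
\]
A \emph{path} of length $n\ge1$ is a sequence $g_0=1,g_1,\dots,g_n$ such that
$s_i=g_ig_{i-1}^{-1}$ belongs to $S$ for every $i$.
Its \emph{endpoint} is $g_n$ and its \emph{distortion at $x$} is $\max_i\Delta(g_i,x)$.
For $R\ge1$, we denote by $F(x,n,R)$ the set of endpoints of paths of length $n$ whose
distortion at $x$ is at most $R$.

\subsection{A quantitative Newman lemma}

\begin{lemm}\label{le:newman}
Let $f$ be a $C^1$ diffeomorphism of $M$ of order at most $q$, and let $\eta=1/(4\kappa q)$.
Assume that there are $x\in M$ and $r>0$ such that $\rho(x,fx)\le r/(4q)$ and
\[
	|Df(y)v-v|\le\eta|v|\qquad\text{for all }y\in B(x,r),\ v\in T_yM .
\]
Then $f$ is the identity.
\end{lemm}

\begin{proof}
Let $m\le q$ be the order of $f$ and put $x_i=f^ix$.
Note that $(1+\kappa\eta)^q\le e^{1/4}<3/2$.
We claim that $\rho(x_i,x_{i+1})\le(1+\eta)^ir/(4q)$ for $i<m$.
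Indeed, if this holds up to the index $i$, then a minimizing geodesic from $x_i$ to
$x_{i+1}$ lies in $B(x,r)$, where $\|Df\|\le1+\eta$. This gives the next inequality.

Set $v_i=x_{i+1}-x_i\in\R^N$.
Integrating the derivative of $y\mapsto f(y)-y$ along the same geodesic, we get
\[
	|v_{i+1}-v_i|\le\eta\rho(x_i,x_{i+1})\le\kappa\eta|v_i|.
\]
Hence $|v_i-v_0|\le|v_0|/2$ for every $i<m$.
Since $v_0+\dots+v_{m-1}=0$, we have $v_0=0$, that is $fx=x$.

The linear map $L=Df(x)$ satisfies $L^m=I$ and $\|L^i-I\|\le1/2$ for $i<m$.
Thus $I+L+\dots+L^{m-1}$ is invertible, which forces $L=I$.

We have shown that $x$ belongs to the closed set $U=\{y: fy=y,\ Df(y)=I\}$.
If $y\in U$, then by continuity the hypotheses of the lemma hold at every point close enough
to $y$, for a suitable radius.
By the argument above, all these points belong to $U$.
So $U$ is also open, and $U=M$.
\end{proof}

\subsection{Distortion and entropy}

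\begin{lemm}\label{le:distortion}
Let $g\in F(x,n,R)$, and let $r>0$ be such that $\omega=2KnR^3(2Rr)^\theta$ is at most $1$.
For every $y\in B(x,r)$ we have
\[
	\|A_g(y)-A_g(x)\|\le\omega,\qquad \|A_g(y)\|\le2R,\qquad \rho(gx,gy)\le2R\rho(x,y).
\]
\end{lemm}

\begin{proof}
Let $(g_i)$ be a path with endpoint $g$ and distortion at most $R$ at $x$.
We prove the three inequalities for $g_k$, by induction on $k\ge1$.
The first one implies the second.
The second implies the third, by integration along a minimizing geodesic from $x$ to $y$.

Assume that they hold for all positive indices less than $k$.
Put $X_i=A_{s_i}(g_{i-1}x)$ and $Y_i=A_{s_i}(g_{i-1}y)$. Then
\[
	A_{g_k}(y)-A_{g_k}(x)=\sum_{i=1}^k (X_k\cdots X_{i+1})(Y_i-X_i)(Y_{i-1}\cdots Y_1),
\]
where empty products are the identity.
The three factors have norm at most $R^2$, $K(2Rr)^\theta$ and $2R$ respectively.
Hence the sum has norm at most $\omega$.
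\end{proof}

\begin{prop}\label{pr:count}
There is a constant $C_0$ such that for all $x\in M$, $n\ge1$ and $R\ge1$,
\[
	|F(x,n,R)|\le\bigl(2nR\,p(2n)\bigr)^{C_0}.
\]
\end{prop}

\begin{proof}
Put $q=p(2n)$, $r=(2nRq)^{-a}$ and $\epsilon=12KnR^9r^\theta$.
Since $2nRq\ge2$, we can choose $a>0$, depending only on $K$, $\kappa$ and $\theta$, so that
\begin{equation}\label{eq:choice}
	3R\epsilon+Rr^2+Kr\le\frac1{4\kappa q}
	\quad\text{and}\quad
	2R^2r^2\le\frac r{4q}.
\end{equation}
In particular $\epsilon\le1$.
Let $g,h\in F(x,n,R)$ satisfy
\[
	\rho(gx,hx)\le r^2\quad\text{and}\quad\|A_g(x)-A_h(x)\|\le r^2 .
\]
We are going to show that $f=h^{-1}g$ is trivial. Its order is at most $q$.

Let $(h_i)$ be a path with endpoint $h$ and distortion at most $R$ at $x$.
The path $(h_{n-i}h^{-1})$ shows that $h^{-1}\in F(hx,n,R^2)$.
We apply Lemma~\ref{le:distortion} to $g$ on $B(x,r)$, and to $h^{-1}$ on $B(hx,3Rr)$.
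In both cases $\omega\le\epsilon$.
If $y\in B(x,r)$, then $gy\in B(hx,3Rr)$, and
\[
	A_f(y)-P_x=\bigl[A_{h^{-1}}(gy)-A_{h^{-1}}(hx)\bigr]A_g(y)
	+A_{h^{-1}}(hx)\bigl[A_g(y)-A_h(x)\bigr].
\]
Therefore $\|A_f(y)-P_y\|\le2R\epsilon+R(\epsilon+r^2)+Kr$.
Moreover $\rho(x,fx)\le2R^2r^2$.
By \eqref{eq:choice}, Lemma~\ref{le:newman} applies, and $g=h$.

Thus, for the maximum norm on $\R^N\times\operatorname{End}(\R^N)$, the points
$(gx,A_g(x))$ with $g\in F(x,n,R)$ are at distance at least $r^2/\kappa$ from one another.
They lie in a ball of radius $O(R)$.
A volume comparison completes the proof.
\end{proof}

Let $\mu$ be a symmetric probability measure with support $S$.
From now on, $s_1,s_2,\dots$ are independent random elements with law $\mu$, and
$w_n=s_n\cdots s_1$. We write
\[
	D_n(x)=\max_{0\le i\le n}\log\Delta(w_i,x).
\]
There is a constant $c_0$ such that $0\le D_n(x)\le c_0n$ for all $x$ and $n$.

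\begin{coro}\label{co:entropy}
There is a constant $C_1$ such that for all $n,J\ge1$ and all $x_1,\dots,x_J\in M$,
\[
	H_\mu(n)\le\log J+C_1\,\E\Bigl[\min_{j\le J}D_n(x_j)\Bigr]
	+C_1\log\bigl(2n\,p(2n)\bigr).
\]
\end{coro}

\begin{proof}
Let $j$ be the first index achieving the minimum, and let $k=\lceil D_n(x_j)\rceil$.
The random pair $(j,k)$ takes at most $J(c_0n+2)$ values, and $w_n\in F(x_j,n,e^k)$.
Conditioning on this pair, we obtain
\[
	H_\mu(n)\le\log J+\log(c_0n+2)+\E\bigl[\log|F(x_j,n,e^k)|\bigr].
\]
It remains to apply Proposition~\ref{pr:count}.
\end{proof}

\section{From an invariant measure to amenability}\label{sec:amenable}

We keep the notation of Section~\ref{sec:count}.
In addition we assume here that $G$ has exponent $q$ and preserves a Borel probability
measure $\nu$ on $M$.

\subsection{The space of Riemannian metrics}

Given two inner products $a,b$ on a $d$-dimensional vector space, set
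$\delta(a,b)^2=\sum_i(\log t_i)^2$, where the $t_i$ are the eigenvalues of $b$ relative to
$a$.
This is the distance of the symmetric space $\mathrm{GL}_d(\R)/\mathrm O_d(\R)$, which is
CAT(0) \cite[Chapter II.10]{BH}.

Let $\mathcal M$ be the set of continuous Riemannian metrics on $M$, with the
pseudo-distance
\[
	d_\nu(a,b)=\Bigl(\int_M\delta(a_x,b_x)^2\,d\nu(x)\Bigr)^{1/2}.
\]
Since $\nu$ is invariant, $G$ acts isometrically on $\mathcal M$ by push-forward.
The pointwise midpoint $m$ of $a,b\in\mathcal M$ belongs to $\mathcal M$.
Integrating the CAT(0) inequality gives, for every $c\in\mathcal M$,
\begin{equation}\label{eq:cn}
	d_\nu(c,m)^2\le\tfrac12d_\nu(c,a)^2+\tfrac12d_\nu(c,b)^2-\tfrac14d_\nu(a,b)^2 .
\end{equation}
Let $e\in\mathcal M$ be the metric induced by $\R^N$.
The next lemma is an instance of the zero drift theorem of \cite{HIJKW}, to which the idea
of swapping two blocks of the walk is due.
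We include a proof.

\begin{lemm}\label{le:drift}
We have $\E[d_\nu(e,w_ne)]=o(n)$.
\end{lemm}

\begin{proof}
By Kingman's subadditive ergodic theorem, $d_\nu(e,w_ne)/n$ converges almost surely and in
$L^1$ to a constant $\ell\ge0$.
If $u$ and $v$ are independent with law $\mu^{*n}$, then both $uv$ and $vu$ have law
$\mu^{*2n}$.
So for each $n$ we can pick $u,v\in G$ in such a way that $d_\nu(e,ue)$ and $d_\nu(e,ve)$
are $\ell n+o(n)$, while $d_\nu(e,uve)$ and $d_\nu(e,vue)$ are $2\ell n+o(n)$.

Define $a_{2i}=(uv)^ie$ and $a_{2i+1}=(uv)^iue$ for $i\in\mathbf Z$.
This sequence has period $2q$. Uniformly in $i$, it satisfies
\[
	d_\nu(a_i,a_{i+1})=\ell n+o(n)\quad\text{and}\quad d_\nu(a_{i-1},a_{i+1})=2\ell n+o(n).
\]
Choose $i$ for which $L=d_\nu(e,a_i)$ is maximal. By periodicity $L=O(n)$.
Let $m$ be the midpoint of $a_{i-1}$ and $a_{i+1}$.
Inequality \eqref{eq:cn} with $c=a_i$ gives $d_\nu(a_i,m)=o(n)$, hence
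$d_\nu(e,m)^2=L^2+o(n^2)$.
With $c=e$ it gives $d_\nu(e,m)^2\le L^2-\ell^2n^2+o(n^2)$.
Thus $\ell=0$.
\end{proof}

\subsection{Sublinear entropy}

\begin{prop}\label{pr:amenable}
We have $H_\mu(n)=o(n)$, and $G$ is amenable.
\end{prop}

\begin{proof}
Put $\alpha_k=\E\int\log\Delta(w_k,x)\,d\nu(x)$.
Since $\log\Delta(g,x)\le\delta(e_x,(g^{-1}e)_x)$, Lemma~\ref{le:drift} gives
$\alpha_k=o(k)$.
Cut the walk into blocks of length $k$.
The submultiplicativity of $\Delta$ and the invariance of $\nu$ yield
\[
	\int_M\E[D_n(x)]\,d\nu(x)\le\frac nk\,\alpha_k+c_0k .
\]
As $k$ is arbitrary, the left-hand side is $o(n)$.
Integrating Corollary~\ref{co:entropy} with $J=1$, we get $H_\mu(n)=o(n)$.

By Jensen's inequality,
\begin{equation}\label{eq:jensen}
	-\log\mu^{*2n}(1)=-\log\sum_{g\in G}\mu^{*n}(g)^2\le H_\mu(n).
\end{equation}
So the return probability of the walk does not decay exponentially.
By Kesten's criterion \cite{Ke}, $G$ is amenable.
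\end{proof}

\section{Additive cocycles of periodic groups}\label{sec:cocycle}

In this section $G$ is any periodic group generated by the finite support $S$ of a symmetric
probability measure $\mu$.
It acts ergodically, by measure preserving transformations, on a standard probability space
$(Z,m)$.
A \emph{cocycle} is a map $\lambda\colon G\times Z\to\R^d$ such that each $\lambda(g,\cdot)$
is square integrable and
\[
	\lambda(gh,z)=\lambda(g,hz)+\lambda(h,z)
\]
almost everywhere. Our goal is the following statement.

\begin{prop}\label{pr:best}
Let $\lambda$ be a cocycle. Let $z_1,z_2,\dots$ be independent points with law $m$,
independent of the walk. Then
\[
	\lim_{J\to\infty}\ \limsup_{n\to\infty}\ \frac1{\sqrt n}\,
	\E\Bigl[\min_{j\le J}\ \max_{k\le n}|\lambda(w_k,z_j)|\Bigr]=0 .
\]
\end{prop}

\subsection{Martingale approximation}

The material of this subsection is classical for reversible Markov chains; see
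Kipnis--Varadhan \cite{KV} and Lyons--Zheng \cite{LZ}.

Let $\mathcal A$ be the Hilbert space of maps $c\in L^2(S\times Z,\mu\otimes m;\R^d)$ such
that $c(s^{-1},sz)=-c(s,z)$.
It contains the restriction to $S\times Z$ of every cocycle.
In particular it contains the coboundaries $\partial u(s,z)=u(sz)-u(z)$, where
$u\in L^2(Z;\R^d)$.

Let $y_0$ be a point with law $m$, independent of the walk, and put $y_k=w_ky_0$.
For $c\in\mathcal A$ we write
\[
	\bar c(z)=\sum_{s\in S}\mu(s)c(s,z)
	\quad\text{and}\quad
	\Sigma_k(c)=\sum_{i=1}^kc(s_i,y_{i-1}).
\]
If $c$ is a cocycle, then $\Sigma_k(c)=c(w_k,y_0)$.

\begin{lemm}\label{le:max}
For every $c\in\mathcal A$ and $n\ge1$, we have
$\bigl\|\max_{k\le n}|\Sigma_k(c)|\bigr\|_2\le5\sqrt n\,\|c\|$.
\end{lemm}

\begin{proof}
Consider
\[
	U_k=\sum_{i=1}^k\bigl[c(s_i,y_{i-1})-\bar c(y_{i-1})\bigr]
	\quad\text{and}\quad
	V_k=\sum_{i=k+1}^n\bigl[c(s_i^{-1},y_i)-\bar c(y_i)\bigr].
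\]
The process $(U_k)$ is a martingale whose increments have $L^2$ norm at most $\|c\|$.
Since $m$ is invariant and $\mu$ is symmetric, $(y_n,s_n^{-1},\dots,s_1^{-1})$ has the same
law as $(y_0,s_1,\dots,s_n)$.
Hence $(V_{n-k})_{k\le n}$ has the same law as $(U_k)_{k\le n}$.
By Doob's inequality, both $\max_{k\le n}|U_k|$ and $\max_{k\le n}|V_k|$ have $L^2$ norm at
most $2\sqrt n\,\|c\|$.
Moreover $\max_{k\le n}|\bar c(y_k)|$ has $L^2$ norm at most $\sqrt{n+1}\,\|c\|$.
The result now follows from the identity
\[
	2\Sigma_k(c)=U_k+V_k-V_0+\bar c(y_0)-\bar c(y_k).\qedhere
\]
\end{proof}

\begin{lemm}\label{le:harmonic}
For every cocycle $\lambda$ there is a cocycle $\beta$ such that $\bar\beta=0$ and
\[
	\Bigl\|\max_{k\le n}|\lambda(w_k,y_0)-\beta(w_k,y_0)|\Bigr\|_2=o(\sqrt n).
\]
\end{lemm}

\begin{proof}
Let $\beta\in\mathcal A$ be the projection of $\lambda$ onto the orthogonal complement of
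the coboundaries.
It is the limit in $\mathcal A$ of a sequence of cocycles $\lambda-\partial u_i$.
By the cocycle identity, this sequence converges in $L^2$ at every $g\in G$.
So $\beta$ extends to a cocycle.

For $c\in\mathcal A$ and $u\in L^2(Z;\R^d)$, a change of variables gives
$\langle c,\partial u\rangle=-2\langle\bar c,u\rangle$.
Hence $\bar\beta=0$.

Let $\epsilon>0$.
Since bounded functions are dense in $L^2$, there is a bounded $u$ with
$\|\lambda-\beta-\partial u\|\le\epsilon$.
By Lemma~\ref{le:max}, the norm in the statement is at most
$5\epsilon\sqrt n+2\|u\|_\infty$.
\end{proof}

\subsection{Decorrelation}

The next lemma is the only place in this section where periodicity is used.

\begin{lemm}\label{le:mixing}
Let $\beta=(\beta_1,\dots,\beta_d)$ be a cocycle with $\bar\beta=0$.
For all $s\in S$ and $1\le a,a'\le d$, the function
$(z,z')\mapsto\beta_{a'}(s,z)\beta_a(s,z')$ is orthogonal to every $\Phi\in L^2(Z\times Z)$
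that is invariant under the diagonal action of $G$.
\end{lemm}

\begin{proof}
Let $\pi$ be the representation of $G$ on $L^2(Z;\R)$ given by $\pi(g)f=f\circ g^{-1}$.
Set $b(g)=\beta_a(g^{-1},\cdot)$. Then
\[
	b(gh)=b(g)+\pi(g)b(h)\quad\text{and}\quad\sum_{s\in S}\mu(s)b(s)=0 .
\]

Let $W$ be a finite dimensional invariant subspace, and let $b_W$ be the orthogonal
projection of $b$ onto $W$.
The formula $g\cdot v=\pi(g)v+b_W(g)$ defines an affine action of $G$ on $W$.
Its image is a finitely generated periodic linear group, hence is finite by Schur's theorem.
So it has a fixed point $v$, that is, $b_W(g)=v-\pi(g)v$.
Averaging with respect to $\mu$ gives $v=\sum_s\mu(s)\pi(s)v$.
By strict convexity of the norm, $\pi(s)v=v$ for every $s\in S$. Thus $b_W=0$.

Now let $T$ be the Hilbert--Schmidt operator with kernel $\Phi$. It commutes with $\pi$.
The orthogonal complement of $\ker T$ is the closed sum of the eigenspaces of $T^*T$ with
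non-zero eigenvalue.
These eigenspaces are finite dimensional and invariant.
Hence $Tb(g)=0$ for every $g\in G$.
In particular $\langle T\beta_a(s,\cdot),\beta_{a'}(s,\cdot)\rangle=0$, which is the
statement.
\end{proof}

\subsection{The best of finitely many points}

We use two standard results.

\begin{itemize}
\item \emph{The random ergodic theorem} \cite{Ka}.
Suppose that $G$ preserves a probability measure on a space $Y$.
Let $y$ be a point with that law, independent of the walk, and let $f\in L^1(Y)$.
Then $\frac1n\sum_{k<n}f(w_ky)$ converges in $L^1$ to the value at $y$ of the conditional
expectation of $f$ on the $\sigma$-algebra of $G$-invariant sets.

\item \emph{The invariance principle for martingales} \cite{He}.
Let $(X_k)$ be identically distributed, square integrable martingale differences for a
filtration $(\mathcal F_k)$, with values in a Euclidean space.
Assume that $\frac1n\sum_{k\le n}\E[X_kX_k^{\mathsf T}\mid\mathcal F_{k-1}]$ converges in
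probability to a deterministic matrix $\Gamma$.
Then the process $t\mapsto n^{-1/2}\sum_{k\le nt}X_k$, for $t\in[0,1]$, converges in law to
a Brownian motion with covariance $\Gamma$, possibly degenerate.
Lindeberg's condition is automatic here, since the $X_k$ have the same law.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{pr:best}]
Fix $J$, and let $\beta$ be given by Lemma~\ref{le:harmonic}.
Replacing $\lambda$ by $\beta$ changes the expectation in the statement by $o(\sqrt n)$.
Let $\mathcal F_k$ be generated by $z_1,\dots,z_J$ and $s_1,\dots,s_k$, and put
\[
	X_k=\bigl(\beta(s_k,w_{k-1}z_1),\dots,\beta(s_k,w_{k-1}z_J)\bigr)\in(\R^d)^J .
\]
The $X_k$ are identically distributed and square integrable.
They are martingale differences because $\bar\beta=0$.
The $(i,j)$ block of $\E[X_kX_k^{\mathsf T}\mid\mathcal F_{k-1}]$ is
$\Psi(w_{k-1}z_i,w_{k-1}z_j)$, where
\[
	\Psi(z,z')=\sum_{s\in S}\mu(s)\,\beta(s,z)\beta(s,z')^{\mathsf T}.
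\]

If $i=j$, we apply the random ergodic theorem on $Z$.
By ergodicity, the averages of this block converge to the constant matrix
$Q=\int\Psi(z,z)\,dm(z)$.
If $i\neq j$, we apply it on $Z\times Z$.
By Lemma~\ref{le:mixing}, the averages converge to $0$.

So $\Gamma$ is block diagonal.
The $J$ processes $t\mapsto n^{-1/2}\beta(w_{\lfloor nt\rfloor},z_j)$ therefore converge
jointly to \emph{independent} Brownian motions $B_1,\dots,B_J$, each with covariance $Q$.
By Lemma~\ref{le:max}, their suprema are bounded in $L^2$, hence uniformly integrable.
Consequently
\[
	\lim_{n\to\infty}\frac1{\sqrt n}\,\E\Bigl[\min_{j\le J}\max_{k\le n}|\beta(w_k,z_j)|\Bigr]
	=\E\Bigl[\min_{j\le J}\sup_{t\le1}|B_j(t)|\Bigr].
\]
For every $\epsilon>0$, the event $\sup_{t\le1}|B_1(t)|\le\epsilon$ has positive
probability.
By independence and dominated convergence, the right-hand side tends to $0$ as
$J\to\infty$.
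\end{proof}

\section{Periodic groups of diffeomorphisms}\label{sec:proof}

\subsection{Triangular form of the derivative}

We return to the setting of Section~\ref{sec:count}.
Let $Z$ be the bundle of orthonormal frames of $M$. It is compact and metrizable.
The Gram--Schmidt process identifies $Z$ with the quotient of the bundle of all frames by
the group of upper triangular matrices with positive diagonal.
Hence $G$ acts on $Z$ by homeomorphisms.

Let $z$ be a frame at $x$, and let $T(g,z)$ be the matrix of $Dg(x)$ in the frames $z$ and
$gz$.
This matrix is upper triangular with positive diagonal, and $T(gh,z)=T(g,hz)T(h,z)$.
The logarithms of its diagonal entries therefore form a continuous cocycle
$\lambda\colon G\times Z\to\R^d$.

\begin{lemm}\label{le:triangular}
There is a constant $C_2$ such that for every $n\ge1$, every $x\in M$ and every frame $z$
at $x$,
\[
	D_n(x)\le C_2\Bigl(\max_{k\le n}|\lambda(w_k,z)|+\log(2n)\Bigr).
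\]
\end{lemm}

\begin{proof}
Let $h$ be the maximum on the right-hand side.
Let $c\ge1$ bound all the entries of $T(s,\cdot)$ for $s\in S$.
For $k\le n$, write $T(w_k,z)=T_k\cdots T_1$, where $T_j=T(s_j,w_{j-1}z)$.
Each entry of this matrix is a sum of products
\[
	(T_k)_{i_ki_{k-1}}\cdots(T_1)_{i_1i_0},\qquad 1\le i_k\le\dots\le i_0\le d .
\]
There are at most $(n+2)^d$ such products.
Each of them has fewer than $d$ off-diagonal factors.
The remaining factors form at most $d$ runs of diagonal entries with a constant index.
The product along such a run has the form $\exp(\lambda_a(w_{j'},z)-\lambda_a(w_j,z))$, so
it is at most $e^{2h}$. Hence
\[
	\|T(w_k,z)\|\le d\,(n+2)^dc^de^{2dh}.
\]
In addition $\det T(w_k,z)\ge e^{-dh}$.
Since $\|T^{-1}\|\le\|T\|^{d-1}/|\det T|$ for every invertible $d\times d$ matrix $T$, the
lemma follows.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
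We may assume that $S$ generates $G$.
Since $G$ is amenable, it preserves a probability measure $m$ on the compact space $Z$, and
we may take $m$ ergodic.

Let $z_1,\dots,z_J$ be independent frames with law $m$, independent of the walk.
We apply Corollary~\ref{co:entropy} to their base points, use Lemma~\ref{le:triangular}, and
integrate over the frames. This gives
\[
	H_\mu(n)-C_1\log p(2n)\le\log J+C_1(1+C_2)\log(2n)
	+C_1C_2\,\E\Bigl[\min_{j\le J}\max_{k\le n}|\lambda(w_k,z_j)|\Bigr].
\]
The constants $C_1$ and $C_2$ do not depend on $J$.
Divide by $\sqrt n$, let $n\to\infty$, and then let $J\to\infty$.
Proposition~\ref{pr:best} yields
\[
	\limsup_{n\to\infty}\frac{H_\mu(n)-C_1\log p(2n)}{\sqrt n}\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Proposition~\ref{pr:amenable} shows that (1) implies (2).
The converse holds because $M$ is compact.
Since $p$ is bounded, Theorem~\ref{th:periodic} shows that (2) implies (3).
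Finally, (3) implies (2) by \eqref{eq:jensen} and Kesten's criterion, applied to a measure
whose support generates $G$.
\end{proof}

\begin{rema}
The invariant measure on $M$ is used only to obtain amenability.
Our argument says nothing about non-amenable groups of finite exponent acting without an
invariant measure.
\end{rema}

\end{document}
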